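\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\title[Lower bounds for pluricanonical embeddings]
{Quadratic lower bounds for pluricanonical embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We show that the Bombieri--Kodaira embedding theorem has no analogue that is
linear in the dimension. For every $n\geq 12$, we construct a projective
$n$-fold $X$ with Gorenstein canonical singularities and ample $K_X$ such that
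$mK_X$ is not very ample for any $m\leq n(n+12)/24$. For stable varieties of
index one, the same happens up to $(n+1)^2/4$. We also show that the theorem of
Demailly and Siu on $2K_X+mH$ fails for Gorenstein canonical varieties: the
coefficient of $K_X$ has to grow linearly with $n$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

All schemes in this paper are of finite type over $\mathbb C$.

If $X$ is the canonical model of a surface of general type, then $5K_X$ is very
ample by Bombieri \cite{bombieri}. Liu and Rollenske \cite{lr2} recently proved
that this remains true for stable surfaces with $K_X$ Cartier. For a smooth
$n$-fold with ample $K_X$, Fujita's very ampleness conjecture predicts that
$(n+3)K_X$ is very ample. The objects of moduli theory are canonical models and
stable varieties, so one would like to know whether a bound of this shape holds
for them.

\begin{ques}[Fujita-type very ampleness for stable varieties]\label{ques1.1}
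Let $X$ be an $n$-dimensional stable variety such that $K_X$ is Cartier. Is
$(n+3)K_X$ very ample? If not, is $mK_X$ very ample for some $m\leq Cn$, where
$C$ is an absolute constant?
\end{ques}

Linear bounds do hold for the neighboring problems. Fujita's freeness conjecture
for smooth varieties is proved in \cite{openai}. Han \cite[Theorem 1.3]{han}
shows that $|mK_X|$ is birational for $m\geq 1.78n+O(\sqrt n)$ when $X$ is normal
and $K_X$ is Cartier, nef, and big. Fujino \cite[Conjecture 1.1]{fujino} proposed
a freeness conjecture for semi-log canonical pairs and proved it for curves and
surfaces. It implies that $|(n+2)K_X|$ is basepoint-free in Question
\ref{ques1.1}. He passes from freeness to very ampleness by
Castelnuovo--Mumford regularity (\cite[Lemma 7.1]{fujino}), which multiplies the
bound by $n+1$.

Our main theorem says that a loss of this order cannot be avoided. Both parts of
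Question \ref{ques1.1} have a negative answer, even for canonical models.

\begin{thm}[Main theorem, see Theorem \ref{thm5.1}]\label{thm1.2}
For every $n\geq 12$, there is an $n$-dimensional projective variety $X$ with
Gorenstein canonical singularities and ample $K_X$ such that $mK_X$ is not very
ample for any positive integer
$$
m\leq \frac{n(n+12)}{24}.
$$
Moreover, the canonical ring of $X$ is not generated in these degrees.
\end{thm}

As far as we know, the earlier examples with $K_X$ Cartier require only
$m=n+O(1)$; see \cite{catanese} for weighted hypersurfaces. The doubly
exponential examples of \cite{etw} are of a different nature, since their
canonical models have large Cartier index. Non-normal varieties give a better
constant, and also Calabi--Yau and Fano examples.

\begin{thm}[see Theorem \ref{thm6.1}]\label{thm1.3}
Let $n\geq 4$. In each of the following cases, there is a connected
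$n$-dimensional projective semi-log canonical variety $X$ with an ample Cartier
divisor $L$ such that $mL$ is not very ample for any positive integer $m$ in the
stated range.
\begin{itemize}
\item[(1)] $K_X\sim L$ and $m\leq (n+1)^2/4$.
\item[(2)] $K_X\sim 0$ and $m\leq n^2/4$.
\item[(3)] $K_X\sim -L$ and $m\leq (n-1)^2/4$.
\end{itemize}
\end{thm}

Demailly \cite{demailly} and Siu \cite{siu} proved that, for an ample divisor $H$
on a smooth projective $n$-fold, $2K_X+mH$ is very ample once $m$ exceeds a
constant depending only on $n$. For singular varieties, neither $2$ nor any other
fixed coefficient works in all dimensions.

\begin{thm}\label{thm1.4}
Let $a$ and $m_0$ be positive integers and let $n\geq a+1$. Then there is an
$n$-dimensional stable variety $X$ with $K_X$ Cartier, and an ample Cartier
divisor $H$ on $X$, such that $aK_X+mH$ is not very ample for any
$0\leq m\leq m_0$. If $n\geq 6a+1$, then $X$ can be chosen to have Gorenstein
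canonical singularities.
\end{thm}

Let $v(n)$ be the least integer such that every $X$ in Question \ref{ques1.1} has
a very ample $mK_X$ with $m\leq v(n)$. Let $a(n)$ be the least positive integer
$a$ for which there is an integer $m$, depending only on $n$, such that
$aK_X+mH$ is very ample whenever $X$ is a projective semi-log canonical $n$-fold
with $K_X$ Cartier and $H$ is ample and Cartier. Together with \cite{fujino} and
\cite{liu}, our examples give:

\begin{cor}\label{cor1.5}
For $n\geq 4$, we have $a(n)\in\{n,n+1\}$ and
$$
\frac{(n+1)^2}{4}<v(n)\leq \frac{(n+1)(n^2+n+4)}{2}.
$$
If \cite[Conjecture 1.1]{fujino} holds, then $v(n)\leq (n+1)(n+2)$, and so the
quadratic order in Theorems \ref{thm1.2} and \ref{thm1.3} {\em (1)} is optimal.
\end{cor}

The last assertion is the only conditional statement in this paper. All our
examples are singular, and they do not decide Fujita's very ampleness conjecture
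for smooth varieties.

The closest earlier construction is due to Liu and Rollenske
\cite[Example 46]{lr1}. They use a rational curve with three branches at one
point to show that $4K_X$ need not be very ample on a stable surface. We replace
the curve by a flag of subvarieties, each of which is mapped with degree $r$ onto
its image. Every member of the flag adds about $r$ to the degree needed to
separate one tangent vector. The whole flag comes from a single Fermat equation,
however, so the canonical class pays for $r$ only once. A flag of length $e$
therefore gives a failure up to degree $e(r-1)$ in dimension $O(e+r)$.

The paper is organized as follows. Section \ref{sec2} explains the case of
curves, as a guide to what follows. Section \ref{sec3} lists the definitions and
results that we use. In Section \ref{sec4}, we find the tangent vector. Section
\ref{sec5} contains the main construction, that of the canonical models. Section
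\ref{sec6}, which does not depend on Section \ref{sec5}, treats semi-log canonical
varieties. In Section \ref{sec7}, we deduce the statements above.

\section{Seminormal curves}\label{sec2}

Let $r\geq 2$. Identify the $r$ points $\{x^r+y^r=0\}$ of $\mathbb P^1$ to a
single point $P$, so that the resulting curve $C$ has $r$ branches at $P$ with
independent tangent lines. Descend $\mathcal O_{\mathbb P^1}(1)$ to a line bundle
$L$ on $C$ in such a way that $x$ descends. For $m>0$, the sections of $mL$ are
the forms
$$
cx^m+(x^r+y^r)g,\qquad c\in\mathbb C,\quad \deg g=m-r.
$$
If $m\leq 2(r-1)$, then those vanishing at $P$ form a space of dimension at most
$r-1$. They cannot span the $r$-dimensional cotangent space at $P$, so $mL$ is not
very ample. The missing function is $(x^r+y^r)y^{r-1}/x^{2r-1}$. This is the case
$e=2$ of Lemma \ref{lem4.2} below.

\section{Preliminaries}\label{sec3}

We use additive notation for line bundles and follow \cite{km} and \cite{kollar}.

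\begin{say}[Semi-log canonical varieties]\label{say3.1}
Let $X$ be a reduced equidimensional $S_2$ scheme with only nodes in codimension
one. We call $X$ {\em semi-log canonical} if $K_X$ is $\mathbb Q$-Cartier and the
normalization of $X$, with the conductor as boundary, is log canonical. It is a
{\em stable variety} if it is also connected and projective with $K_X$ ample.
\end{say}

\begin{say}[Canonical singularities]\label{say3.2}
Let $X$ be normal with $K_X$ Cartier. Then $X$ has canonical singularities if and
only if it has rational singularities (\cite[Corollary 5.24]{km}), and in this
case $X$ is Gorenstein. A general member of a basepoint-free linear system on a
variety with canonical singularities has canonical singularities
(\cite[Lemma 5.17]{km}).
\end{say}

\begin{say}[Quotients]\label{say3.3}
Let a diagonalizable group $T$ act on an affine scheme $Z$, with quotient
$\pi\colon Z\to Z/\!\!/T$. If $Z$ has rational singularities, then so does
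$Z/\!\!/T$ (\cite{boutot}). If $z\in Z$ has closed orbit and trivial stabilizer,
then $\pi$ is a principal $T$-bundle over a neighborhood of $\pi(z)$
(\cite{luna}). This hypothesis holds if every character of $T$ is the weight of a
semi-invariant function that is nonzero at $z$, because the orbit map $T\to Z$ is
then a closed embedding.
\end{say}

\section{On Fermat hypersurfaces}\label{sec4}

From now on, $e\geq 2$ and $r\geq 2$ are integers. We put
$$
V=\{x^r+y_1^r+\cdots+y_e^r=0\}\subset\mathbb P^e
\quad\text{and}\quad V^\circ=V\cap\{x\neq 0\}.
$$
Setting $x=1$, we identify the coordinate ring of $V^\circ$ with
$$
D=\mathbb C[y_1,\ldots,y_e]/(1+y_1^r+\cdots+y_e^r).
$$
In this ring, we consider
\begin{equation}\label{eq4.1}
J=(y_2^r,\ldots,y_e^r)\quad\text{and}\quad
\theta=y_e^r(y_1\cdots y_{e-1})^{r-1}\in J.
\end{equation}

\begin{defn}\label{def4.1}
A {\em Fermat chart} of a projective scheme $X$ is an affine open subset
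$U\subset X$ together with a morphism $\iota\colon V\to X$ such that
$\iota(V^\circ)\subset U$ and
$$
\theta\in\iota^*\mathcal O_X(U)\subset\mathbb C+J.
$$
A line bundle $M$ on $X$ has {\em degree $\mu$} on this chart if there is an
isomorphism $\iota^*M\simeq\mathcal O_V(\mu)$ under which some generator of
$M|_U$ pulls back to $x^\mu$ on $V^\circ$.
\end{defn}

Degrees add under tensor products.

\begin{lem}\label{lem4.2}
Let $M$ have degree $\mu\leq e(r-1)$ on a Fermat chart of $X$. Then $M$ is not
very ample. If $M$ is ample and $\mu=1$, then $\bigoplus_{m\geq 0}H^0(X,mM)$ is
not generated in degrees $\leq e(r-1)$.
\end{lem}

\begin{proof}
The monomials $y^\alpha$ with $\alpha_1<r$ form a basis of $D$, and $\theta$ is
one of them. Let $\eta\colon D\to\mathbb C$ be the coefficient of $\theta$. The
ideal $J^2$ is spanned by the basis monomials that are divisible by
$y_i^ry_j^r$ for some $i,j\geq 2$. Hence $\eta(J^2)=0$. Since $1\notin J$ and
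$\eta(1)=0$, the map
$$
\psi\colon\mathbb C+J\to\mathbb C[\epsilon]/(\epsilon^2),\qquad
c+f\mapsto c+\eta(c+f)\epsilon\quad(c\in\mathbb C,\ f\in J)
$$
is a ring homomorphism. As $\psi(\theta)=\epsilon$, the composite
$\psi\circ\iota^*$ is surjective. It defines a subscheme $\xi\subset U$ of length
two.

Trivialize $M$ on $U$ by the given generator. A global section of $M$ pulls back
to a section of $\mathcal O_V(\mu)$, that is, to a form of degree $\mu$. It
therefore gives an element of $D$ represented by a polynomial of degree
$\leq\mu$. The substitution $y_1^r=-1-y_2^r-\cdots-y_e^r$ does not raise degrees,
and
$$
\deg\theta=e(r-1)+1>\mu.
$$
So $\eta$ vanishes on this element. Thus the image of
$H^0(X,M)\to H^0(\xi,M|_\xi)=\mathbb C[\epsilon]/(\epsilon^2)$ lies in
$\mathbb C$, and $M$ is not very ample.

Now let $\mu=1$, and trivialize $mM$ by the $m$-th power of the generator. If the
section ring were generated in degrees $\leq e(r-1)$, then every section of every
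$mM$ would be constant on $\xi$. This is impossible when $M$ is ample.
\end{proof}

\section{Canonical models}\label{sec5}

In this section, we construct Fermat charts on Gorenstein canonical varieties.

\begin{thm}\label{thm5.1}
Let $e\geq 2$ and $r>k\geq 1$. Then there is a projective variety $X$ of dimension
$6e+k-6$ with Gorenstein canonical singularities and ample $K_X$, an ample Cartier
divisor $H$ on $X$, and a Fermat chart on which $K_X$ has degree $r-k$ and $H$ has
degree $1$.
\end{thm}

The variety $X$ will be a quotient of a complete intersection by a diagonalizable
group. To control $K_X$, we give most variables a partner of opposite weight. This
device is borrowed from Lawrence toric varieties (see \cite{hs}).

\begin{proof}
We divide the proof into six steps.

\begin{step}[A graded ring]\label{step5.1}
Take variables
$$
s_j,\ u_j,\ \bar s_j,\ \bar u_j,\ t_j,\ w_j\quad(1\leq j\leq e-1),\qquad
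p_c,\ \bar p_c\quad(1\leq c\leq e),
$$
and $x_1,\ldots,x_k$. Let $S$ be the polynomial ring in these variables modulo the
relations
\begin{equation}\label{eq5.1}
t_jw_j=s_j^r-u_j^r\qquad(1\leq j\leq e-1).
\end{equation}
Then $\Spec S$ is the product of an affine space and $e-1$ threefolds with a
compound Du Val singularity. So it is a complete intersection of dimension
$7e+k-5$ with rational, hence canonical, singularities. The locus
$\Sigma\subset\Spec S$ where at least two variables vanish has codimension two.

Let $\Lambda=\bigoplus_{j=1}^{e-1}\mathbb Z\lambda_j\oplus
\bigoplus_{c=1}^e(\mathbb Z/r)\tau_c$ and $\delta_0=r(e-1)+1$. We give $S$ a
$\Lambda$-grading $\wt$ and two $\mathbb Z$-gradings $\deg$ and $\delta$:
$$
\begin{array}{c|cccccc}
 & s_j & u_j & t_j & w_j & p_c & x_i\\ \hline
\wt & \lambda_j-\tau_j & \lambda_j & r\lambda_j & 0 &
\tau_c-r\sum_{j<c}\lambda_j & 0\\
\deg & 0&0&-1&1&1&1\\
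\delta & 1&1&r-1&1& r(e-c)+1&\delta_0
\end{array}
$$
The variables $\bar s_j,\bar u_j,\bar p_c$ have $\wt$ and $\deg$ opposite to those
of $s_j,u_j,p_c$, and have $\delta=1$. The relations \eqref{eq5.1} are homogeneous
for all three gradings, and $\delta$ is positive on every variable. We put
$$
Y_c=p_c(u_1\cdots u_{c-1})^r.
$$
Then $\wt Y_c=\tau_c$, $\deg Y_c=1$, and $\delta(Y_c)=\delta_0$. Let
$A=\bigoplus_{m\in\mathbb Z}A_m$ be the subring of $S$ where $\wt=0$, graded by
$\deg$. It is finitely generated and spanned by monomials.
\end{step}

\begin{step}[Semistable points]\label{step5.2}
Let $\Omega\subset\Spec S$ be the open set where some element of some $A_m$ with
$m>0$ is nonzero. We claim that
\begin{equation}\label{eq5.2}
\Omega=\{\text{at least one of the $x_i$, $w_j$, $Y_c$ is nonzero}\}.
\end{equation}
The inclusion $\supset$ holds because $x_i,w_j\in A_1$ and $Y_c^r\in A_r$.

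Conversely, take a point where all the $x_i,w_j,Y_c$ vanish, and a monomial in $A$
that is nonzero there. Let $j$ be the least index with $u_j=0$ at the point, and
put $j=e$ if there is none. Then $p_1,\ldots,p_j$ vanish at the point. If $j=e$,
the monomial contains no variable of positive degree. If $j<e$, then $s_j$ also
vanishes by \eqref{eq5.1}. Write $[v]$ for the exponent of a variable $v$ in the
monomial. The $\lambda_j$-component of its weight gives
$$
r[t_j]+r\sum_{c>j}[\bar p_c]=r\sum_{c>j}[p_c]+[\bar s_j]+[\bar u_j].
$$
So its degree is at most $\sum_{c>j}[p_c]-[t_j]-\sum_{c>j}[\bar p_c]\leq 0$. This
proves \eqref{eq5.2}.
\end{step}

\begin{step}[The variety $X$]\label{step5.3}
The ring $A_0$ is finitely generated and positively graded by $\delta$. Its
dimension $\ell$ is positive since $s_1\bar s_1\in A_0$. We adjoin variables
$h_0,\ldots,h_\ell$ with $\wt=0$, $\deg=0$, and $\delta=1$. Let $\mathcal F$ be
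the vector space spanned by
$$
Y_c^r,\qquad x_i^r,\qquad \varphi(h)w_j^r,
$$
where $\varphi$ runs over the forms of degree $r(\delta_0-1)$. Its elements have
$\wt=0$, $\deg=r$, and $\delta=r\delta_0$. By \eqref{eq5.2}, they have no common
zero on $\Omega\times(\mathbb A^{\ell+1}\setminus 0)$. We take a general
$F\in\mathcal F$. After rescaling the $p_c$ and $x_i$, we can write
\begin{equation}\label{eq5.3}
F=\sum_cY_c^r+\sum_ix_i^r+\sum_j\varphi_j(h)w_j^r.
\end{equation}
Next, we choose a homogeneous system of parameters $f_1,\ldots,f_\ell$ of $A_0$,
all of the same $\delta$-degree $N$. By taking powers, we can make $N$ as large as
we like. Let $g_1,\ldots,g_\ell$ be general forms of degree $N$ in $h$, and put
$$
Z=\{F=0,\ f_1=g_1,\ \ldots,\ f_\ell=g_\ell\}\subset
\Omega\times(\mathbb A^{\ell+1}\setminus 0).
$$
Each equation is a general member of a basepoint-free linear system. Hence $Z$ has
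canonical singularities by \ref{say3.2}, it has pure dimension $7e+k-5$, and the
preimage $\Sigma_Z$ of $\Sigma$ has codimension $\geq 2$ in $Z$. Step \ref{step5.6}
will show that $Z$ is nonempty.

The three gradings define an action on $Z$ of the diagonalizable group $T$ with
character group $\Lambda\oplus\mathbb Z^2$. We have $\dim T=e+1$. There is a good
quotient $\pi\colon Z\to X$, glued from the quotients of the affine open sets
$\{\sigma h_a\neq 0\}$, where $\sigma\in A$ is a monomial of positive degree. The
$h_a$ define a morphism $X\to\mathbb P^\ell$. Over $\{h_a\neq 0\}$, the scheme $X$
is $\Proj\bigoplus_{m\geq 0}B_m$, where
$$
B=A[h]/(F,\ f_1-g_1,\ldots,f_\ell-g_\ell,\ h_a-1).
$$
The ring $B_0$ is finite over $\mathbb C[h]$ because $A_0$ is finite over
$\mathbb C[f_1,\ldots,f_\ell]$. So $X$ is proper. It is normal with rational
singularities by \ref{say3.3}.
\end{step}

\begin{step}[Line bundles]\label{step5.4}
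Let $\mathcal O_X(m,b)$ be the sheaf of semi-invariant functions on $Z$ with
$\wt=0$, $\deg=m$, and $\delta=m\delta_0+b$. We claim that these sheaves are
invertible and that $\mathcal O_X(m,b)=mL+bE$, where $L=\mathcal O_X(1,0)$ and $E$
is the pull-back of $\mathcal O_{\mathbb P^\ell}(1)$. Since $\delta$ can be
adjusted locally by a power of some $h_a$, it is enough to find, at each point of
$Z$, two nonvanishing monomials in $A$ whose degrees differ by one.

If some $x_i$ or $w_j$ is nonzero, we take this variable and its square.
Otherwise, some $Y_c$ is nonzero by \eqref{eq5.2}, and $\sum_cY_c^r=0$ by
\eqref{eq5.3}. So there are two indices $j<c$ with $Y_j\neq 0$ and $Y_c\neq 0$.
Then $u_j\neq 0$ because $u_j$ divides $Y_c$, and $s_j\neq 0$ by \eqref{eq5.1}.
Hence the monomials
$$
Y_c^r\in A_r\quad\text{and}\quad Y_c^rY_js_j/u_j\in A_{r+1}
$$
are both nonzero at the point. This proves the claim.

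By Step \ref{step5.3}, $L$ is ample over $\mathbb P^\ell$. It is nef because
$\mathcal F$ generates $rL$. Therefore, $X$ is projective and $mL+bE$ is ample for
all $m,b>0$. We put $H=L+E$.
\end{step}

\begin{step}[The canonical divisor]\label{step5.5}
Let $z\in Z\setminus\Sigma_Z$, so that at most one variable of $S$ vanishes at
$z$. Choose $\sigma\in\{x_1,w_1\}$ and $h_a$ nonzero at $z$. Let $\Xi$ be the
monoid of characters of those semi-invariant functions on $\{\sigma h_a\neq 0\}$
that are nonzero at $z$. We check that $\Xi=\Lambda\oplus\mathbb Z^2$.

The units $\sigma$ and $h_a$ show that $\Xi\supset\mathbb Z^2$. For each $j$, both
members of one of the pairs $(s_j,\bar s_j)$ and $(u_j,\bar u_j)$ are nonzero at
$z$. So $\Xi$ contains $\pm(\lambda_j-\tau_j)$ or $\pm\lambda_j$, and in both cases
it contains $\pm r\lambda_j$. One of $p_c$ and $\bar p_c$ is nonzero, so $\Xi$
contains $\tau_c$ or $-\tau_c$. It contains both, since $\tau_c$ has finite order.
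Hence it also contains $\pm\lambda_j$, as required.

By \ref{say3.3}, there is an open set $X^\circ\subset X$ containing
$\pi(Z\setminus\Sigma_Z)$ over which $\pi$ is a principal $T$-bundle. In
particular, $X$ has pure dimension
$$
(7e+k-5)-(e+1)=6e+k-6.
$$
The preimage of a divisor on $X$ contains a divisor on $Z$, while
$\pi^{-1}(X\setminus X^\circ)\subset\Sigma_Z$. So $X\setminus X^\circ$ has
codimension $\geq 2$.

The scheme $Z$ is a complete intersection in an open subset of an affine space.
Thus $\omega_Z$ has a semi-invariant generator, whose character is the sum of the
characters of the variables minus the sum of those of the equations. Since $T$ is
commutative, we have $\omega_X=(\pi_*\omega_Z)^T$ on $X^\circ$. Therefore, on
$X^\circ$, $\omega_X$ is the sheaf of semi-invariant functions of character
$$
\sum(\text{equations})-\sum(\text{variables}).
$$
Let us compute $\wt$ and $\deg$ of this character. Each barred variable cancels
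its partner, and $t_jw_j$ cancels the relation \eqref{eq5.1}. The $h_a$ and the
$f_i-g_i$ contribute nothing. Only $F$ and $x_1,\ldots,x_k$ remain, so $\wt=0$ and
$\deg=r-k$. The $\delta$-degree is $\ell N$ plus an integer independent of $N$.
Hence
\begin{equation}\label{eq5.4}
K_X\sim(r-k)L+bE
\end{equation}
on $X^\circ$, with $b>0$ if $N$ is large. Both sides are reflexive, so
\eqref{eq5.4} holds on $X$. Thus $K_X$ is Cartier and ample. By \ref{say3.2}, $X$
has Gorenstein canonical singularities.
\end{step}

\begin{step}[The Fermat chart]\label{step5.6}
The $\ell$ forms $g_i$ have a common zero $h^0\in\mathbb A^{\ell+1}\setminus 0$.
We may assume that $h^0_0=1$. We map the punctured affine cone over $V$ to $Z$ by
$$
s_j=u_j=1,\qquad p_c=y_c,\qquad x_1=x,\qquad h=h^0,
$$
with all the other variables equal to zero. This is well defined. Indeed, $Y_c$
pulls back to $y_c$, so the image lies over $\Omega$ and satisfies \eqref{eq5.1}
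and $F=0$. The only monomial in $s_j,u_j,p_c,x_1$ that lies in $A_0$ is $1$, so
the $f_i$ vanish on the image as well.

This map is equivariant for the $\mathbb C^*$-action given by $\deg$. It induces
$\iota\colon V\to X$ and isomorphisms
$\iota^*\mathcal O_X(m,b)\simeq\mathcal O_V(m)$. The affine open set
$U=\{x_1h_0\neq 0\}$ contains $\iota(V^\circ)$. On $U$, the sheaf
$\mathcal O_X(m,b)$ is generated by $x_1^mh_0^b$, which pulls back to $x^m$.

The ring $\iota^*\mathcal O_X(U)$ is spanned by the elements $y^\alpha\in D$ for
which some monomial $p^\alpha s^\beta u^\gamma$ has weight zero. Suppose that
$\alpha\neq 0$, and let $c$ be the largest index with $\alpha_c\neq 0$. If $c<e$,
the $\lambda_c$-component of the weight gives $\beta_c=\gamma_c=0$. In all cases,
the $\tau_c$-component then shows that $r$ divides $\alpha_c$. If $c\geq 2$, we
get $y^\alpha\in J$. If $c=1$, then $y^\alpha$ is a power of $y_1^r\in -1+J$. So
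$\iota^*\mathcal O_X(U)\subset\mathbb C+J$. On the other hand,
$$
Y_e^r\prod_{j=1}^{e-1}(Y_js_j/u_j)^{r-1}
$$
is a monomial of weight zero, and it pulls back to $\theta$. Hence $(U,\iota)$ is
a Fermat chart. On it, $H$ has degree $1$, and $K_X$ has degree $r-k$ by
\eqref{eq5.4}.
\end{step}
Finally, we replace $X$ by its connected component containing $\iota(V)$.
\end{proof}

\section{Semi-log canonical varieties}\label{sec6}

Here we obtain Fermat charts in smaller dimension by gluing projective spaces.

\begin{thm}\label{thm6.1}
Let $n\geq e\geq 2$ and $r\geq 2$. Then there is a connected $n$-dimensional
projective semi-log canonical variety $X$ with an ample Cartier divisor $L$ such
that
$$
K_X\sim(r+e-n-1)L
$$
and $L$ has degree $1$ on a Fermat chart of $X$.
\end{thm}

The gluing is an algebraic version of the basic construction for reflection
groups (see \cite[Chapter 5]{davis}). For the general theory of gluing, see
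\cite[Chapter 5]{kollar}. We first construct the group. For $1\leq j\leq e-1$, we
put
$$
I_j=\{0\}\cup\{j+1,\ldots,e\}.
$$
Note that $2\leq|I_j|\leq e$.

\begin{lem}\label{lem6.2}
There are a finite group $\Gamma$ generated by involutions
$\sigma_0,\ldots,\sigma_e$, a homomorphism $\sgn\colon\Gamma\to\{\pm 1\}$ with
$\sgn\sigma_c=-1$ for all $c$, and a subgroup $G\simeq(\mathbb Z/r)^{e-1}$ of
$\ker\sgn$ with a basis $g_1,\ldots,g_{e-1}$, having the following properties. Here
$\Gamma_I=\langle\sigma_c\mid c\in I\rangle$.
\begin{itemize}
\item[(a)] $g_j\in\Gamma_{I_j}$ for every $j$.
\item[(b)] If $\prod_ig_i^{a_i}$ lies in a conjugate of $\Gamma_I$ and
$I\not\supset I_j$, then $a_j\equiv 0\pmod r$.
\end{itemize}
\end{lem}

\begin{proof}
Let $k\geq 2$, and let $\omega$ be a primitive $\nu$-th root of unity. Let
$W(k,\nu)\subset\mathrm{GL}_k(\mathbb C)$ be the finite group generated by the
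following $k$ involutions: the transpositions $(1\,2),\ldots,(k-1\ k)$, and
$$
(v_1,\ldots,v_k)\mapsto(\omega v_k,v_2,\ldots,v_{k-1},\omega^{-1}v_1).
$$
It consists of monomial matrices and contains
$\operatorname{diag}(\omega,1,\ldots,1,\omega^{-1})$, which has order $\nu$. The
generators correspond to the edges of a $k$-cycle. If one of them is omitted, then
a rescaling of the coordinates turns all the others into permutation matrices. So
a proper subset of the generators generates a group whose order divides $k!$ and
which contains no diagonal matrix other than $1$.

By descending induction on $j$, we define
$$
\nu_j=2\cdot e!\cdot\prod_{i>j}|W_i|\quad\text{and}\quad W_j=W(|I_j|,r\nu_j).
$$
We label the generators of $W_j$ by the elements of $I_j$. Let
$\sigma_c\in\{\pm 1\}\times\prod_jW_j$ have sign $-1$, and let its $W_j$-component
be the generator labeled $c$ if $c\in I_j$, and $1$ otherwise. Let $\Gamma$ be the
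group generated by the $\sigma_c$.

Choose $\gamma_j\in\Gamma_{I_j}$ whose $W_j$-component is diagonal of order
$r\nu_j$, and put $g_j=\gamma_j^{\nu_j}$. The sign of $g_j$ and its
$W_i$-components for $i>j$ are trivial by the choice of $\nu_j$. For $i<j$, we
have $I_j\subsetneq I_i$, so the $W_i$-component of $\gamma_j$ has order dividing
$e!$. Thus the only nontrivial component of $g_j$ is a diagonal matrix of order
$r$ in $W_j$. Hence the $g_j$ form a basis of a subgroup
$G\simeq(\mathbb Z/r)^{e-1}$ of $\ker\sgn$, and (a) holds.

In the situation of (b), the $W_j$-component of $\prod_ig_i^{a_i}$ is diagonal,
and so are its conjugates in $W_j$. One of these lies in the subgroup generated by
a proper subset of the generators. So this component is $1$, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm6.1}]
\setcounter{step}{0}
Let $P=\mathbb P^n$ have coordinates $x_0,\ldots,x_{n-e},z_1,\ldots,z_e$. We put
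$$
q=\sum_ix_i^r+\sum_cz_c^r,\qquad B_0=\{q=0\},\qquad
B_c=\{z_c=0\}\quad(1\leq c\leq e).
$$
Then $B=\sum_{c=0}^eB_c$ is a simple normal crossing divisor. For $v\in P$, we put
$I(v)=\{c\mid v\in B_c\}$. Fix a primitive $r$-th root of unity $\zeta$. Let $g_j$
act on $\mathbb C^{n+1}$ by multiplying $z_j$ by $\zeta$ and fixing the other
coordinates. This gives an action of $G$ on $P$ preserving each $B_c$, and a
linearization of $\mathcal O_P(1)$. The product $qz_1\cdots z_e$ and the volume
form of $\mathbb C^{n+1}$ transform by the same character. Hence
\begin{equation}\label{eq6.1}
\omega_P(B)\simeq\mathcal O_P(r+e-n-1)
\end{equation}
as $G$-linearized line bundles.

\begin{step}[Gluing]
Let $\mathcal A$ be the sheaf of $\mathcal O_P$-algebras
$$
\mathcal A=\{(f_\gamma)_{\gamma\in\Gamma}\in\mathcal O_P^{\Gamma}\mid
f_\gamma|_{B_c}=f_{\gamma\sigma_c}|_{B_c}\text{ for all }\gamma\text{ and }c\},
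$$
and let $p\colon Y=\Spec_P\mathcal A\to P$. Then $Y$ is reduced and projective
with normalization $\Gamma\times P$. The module $\mathcal A$ is the kernel of a
map from a locally free sheaf to a direct sum of sheaves $\mathcal O_{B_c}$. So it
is reflexive, and $Y$ is $S_2$.

Two points $(\gamma,v)$ and $(\gamma',v)$ have the same image in $Y$ if and only
if
\begin{equation}\label{eq6.2}
\gamma\Gamma_{I(v)}=\gamma'\Gamma_{I(v)}.
\end{equation}
Indeed, this condition is sufficient by the definition of $\mathcal A$. It is
necessary because the characteristic function of a coset $\gamma\Gamma_{I(v)}$ is
a section of $\mathcal A$ near $v$. The sheets $\gamma$ and $\gamma\sigma_c$ meet,
so $Y$ is connected.

Over a point $v$ with $I(v)=\{c\}$, the sheets meet transversally in the pairs
$\{\gamma,\gamma\sigma_c\}$. So $Y$ has only nodes in codimension one, and its
conductor is $\Gamma\times B$. At the nodes, sections of $\omega_Y$ are tuples of
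sections of $\omega_P(B)$ with opposite residues on paired sheets. Therefore,
multiplication by $\sgn\gamma$ on the sheet $\gamma$ gives an isomorphism
\begin{equation}\label{eq6.3}
p^*\omega_P(B)\simeq\omega_Y
\end{equation}
in codimension one. It extends to $Y$ since both sheaves are $S_2$.
\end{step}

\begin{step}[The quotient]
The formula $g(\gamma,v)=(g\gamma,gv)$ defines an action of $G$ on $Y$. The
isomorphism \eqref{eq6.3} is equivariant since $G\subset\ker\sgn$. We put $X=Y/G$.

Suppose that $g=\prod_ig_i^{a_i}$ fixes the image of $(\gamma,v)$. Then $gv=v$,
and $g\in\gamma\Gamma_{I(v)}\gamma^{-1}$ by \eqref{eq6.2}. By Lemma \ref{lem6.2}
(b),
\begin{equation}\label{eq6.4}
a_j\equiv 0\pmod r\quad\text{whenever }I(v)\not\supset I_j.
\end{equation}
In particular, $g=1$ if $|I(v)|\leq 1$. So $G$ acts freely in codimension one.
Hence $X$ has only nodes in codimension one. It is $S_2$ because $\mathcal O_X$ is
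a direct summand of the direct image of $\mathcal O_Y$. Its normalization, with
the conductor, is a disjoint union of copies of the log canonical pair $(P,B)$.

We claim that $g$ acts trivially on the line $v\subset\mathbb C^{n+1}$. It is
enough to find a coordinate that is fixed by $g$ and nonzero at $v$. This is clear
if $z_e$ or some $x_i$ is nonzero at $v$. Otherwise, let $j\leq e-1$ be the least
index with $z_j(v)\neq 0$. Either $z_c(v)\neq 0$ for some $c>j$, or
$q(v)=z_j(v)^r\neq 0$. In both cases $I(v)\not\supset I_j$, so $g$ fixes $z_j$ by
\eqref{eq6.4}. This proves the claim.

By the claim, averaging gives an invariant generator of $p^*\mathcal O_P(1)$ near
every orbit. So $p^*\mathcal O_P(1)$ descends to an ample line bundle $L$ on $X$.
By \eqref{eq6.1} and \eqref{eq6.3}, we have $K_X\sim(r+e-n-1)L$ in codimension
one, and hence everywhere. Thus $X$ is semi-log canonical.
\end{step}

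\begin{step}[The Fermat chart]
Let $\iota\colon V\to X$ be the composite of
$$
(x:y_1:\cdots:y_e)\mapsto(x:0:\cdots:0:y_1:\cdots:y_{e-1}:0)\in P
$$
and the map from the sheet $\gamma=1$ to $X$. The coordinate $x_0$ descends to a
section of $L$. It generates $L$ on the affine open set $U=\{x_0\neq 0\}$ and
pulls back to $x$. We set $x_0=1$. Functions on $U$ are the $G$-invariant tuples
$(f_\gamma)$ of polynomials that belong to $\mathcal A$.

Take such a tuple. If $I(v)\supset I_j$, then invariance, Lemma \ref{lem6.2} (a),
and \eqref{eq6.2} give
\begin{equation}\label{eq6.5}
f_1(v)=f_{g_j}(g_jv)=f_1(g_jv).
\end{equation}
For $0\leq j\leq e-1$, let $\phi_j\in\mathbb C[y_1,\ldots,y_j]$ be obtained from
$f_1$ by putting $z_c=y_c$ for $c\leq j$, $z_c=0$ for $c>j$, and $x_i=0$ for
$i>0$. Then $\phi_0$ is a constant, and $\phi_{e-1}$ is the pull-back of our
function to $V^\circ$.

Let $j\geq 1$. By \eqref{eq6.5}, $\phi_j$ is invariant under
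$y_j\mapsto\zeta y_j$ modulo the squarefree polynomial
$q_j=1+y_1^r+\cdots+y_j^r$. The average of $\phi_j$ under this action is congruent
to $\phi_{j-1}$ modulo $y_j^r$. In $D$, we have
$q_j=-(y_{j+1}^r+\cdots+y_e^r)\in J$. Hence
$$
\phi_j\equiv\phi_{j-1}\pmod J\qquad\text{for }j\geq 2.
$$
For $j=1$, the average is a polynomial in $y_1^r\in -1+J$, so
$\phi_1\in\mathbb C+J$. This shows that
$\iota^*\mathcal O_X(U)\subset\mathbb C+J$.

The polynomial $-q(z_1\cdots z_{e-1})^{r-1}$ vanishes on $B_0,\ldots,B_{e-1}$. Put
it on the two sheets $1$ and $\sigma_e$, and put $0$ on all the other sheets. This
tuple belongs to $\mathcal A$, and the sum of its $G$-translates is a function on
$U$. Since $\sigma_e\notin G$, the sum is still $-q(z_1\cdots z_{e-1})^{r-1}$ on
the sheet $1$. As $q$ pulls back to $-y_e^r$, this function pulls back to
$\theta$.
\end{step}
Thus $(U,\iota)$ is a Fermat chart on which $L$ has degree $1$.
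\end{proof}

\section{Effective very ampleness}\label{sec7}

It remains to choose the parameters.

\begin{proof}[Proof of Theorem \ref{thm1.2}]
Since $n\geq 12$, there is an integer $e\geq 2$ with $|e-(n+6)/12|\leq 1/2$. We
put $k=n+6-6e$ and $r=k+1$. Then $k\geq n/2$. Theorem \ref{thm5.1} gives an
$n$-fold $X$ with a Fermat chart on which $K_X$ has degree $1$. We have
$$
e(r-1)=\frac{(n+6)^2}{24}-6\left(e-\frac{n+6}{12}\right)^2\geq\frac{n(n+12)}{24}.
$$
Both assertions now follow from Lemma \ref{lem4.2}.
\end{proof}

\begin{rem}\label{rem7.1}
In this example, $|rK_X|$ is basepoint-free by \eqref{eq5.4}, since $rL$ and $E$
are globally generated. Moreover, $r\leq n/2+7$. So the first free multiple and
the first very ample multiple of $K_X$ differ by a factor of order at least $n$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm1.3}]
Let $\kappa=1,0,-1$ in the cases (1), (2), (3), respectively. We apply Theorem
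\ref{thm6.1} with
$$
e=\left\lceil\frac{n+\kappa}{2}\right\rceil\quad\text{and}\quad
r=\left\lfloor\frac{n+\kappa}{2}\right\rfloor+1.
$$
Then $K_X\sim\kappa L$ and $e(r-1)=\lfloor(n+\kappa)^2/4\rfloor$. We conclude by
Lemma \ref{lem4.2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.4}]
Take $r>\max\{m_0,n\}$. For the first assertion, we use Theorem \ref{thm6.1} with
$e=n$ and put $H=L$. Then $K_X\sim(r-1)H$ is ample. For $0\leq m\leq m_0$, the
divisor $aK_X+mH$ has degree $a(r-1)+m\leq n(r-1)$ on the Fermat chart.

For the second assertion, we use Theorem \ref{thm5.1} with $e=a+1$ and $k=n-6a$.
Then $\dim X=n$, and $aK_X+mH$ has degree $a(r-k)+m\leq e(r-1)$. In both cases,
Lemma \ref{lem4.2} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1.5}]
The lower bounds are Theorem \ref{thm1.3} (1) and Theorem \ref{thm1.4}. The upper
bounds come from two known results. Let $X$ be a projective semi-log canonical
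$n$-fold with $K_X$ Cartier, let $H$ be an ample Cartier divisor, and put
$c=n(n+1)/2$.
\begin{itemize}
\item[(i)] The system $|K_X+mH|$ is basepoint-free for $m>c$
(\cite[Corollary 3.5]{liu}).
\item[(ii)] If $M$ is an ample Cartier divisor such that $|M|$ is basepoint-free
and $M-K_X$ is ample, then $(n+1)M$ is very ample (\cite[Lemma 7.1]{fujino}).
\end{itemize}
By (i), $M=K_X+(c+2)H$ is free and ample. So (ii) gives $a(n)\leq n+1$. If $K_X$
is ample, we can take $M=(c+2)K_X$, which gives $v(n)\leq(n+1)(c+2)$. Finally,
\cite[Conjecture 1.1]{fujino} implies (i) for all $m\geq n+1$. We can then take
$M=(n+2)K_X$ and obtain $v(n)\leq(n+1)(n+2)$.
\end{proof}

\begin{thebibliography}{ETW}

\bibitem[Bm]{bombieri}
E.~Bombieri, Canonical models of surfaces of general type,
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{42} (1973), 171--219.

\bibitem[Bt]{boutot}
J.-F.~Boutot, Singularit\'es rationnelles et quotients par les groupes
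r\'eductifs, Invent. Math. \textbf{88} (1987), 65--68.

\bibitem[C]{catanese}
F.~Catanese, Pluricanonical maps and the Fujita conjecture, arXiv:2206.05142.

\bibitem[Da]{davis}
M.~W.~Davis, {\em The geometry and topology of Coxeter groups},
Princeton University Press, 2008.

\bibitem[De]{demailly}
J.-P.~Demailly, A numerical criterion for very ample line bundles,
J. Differential Geom. \textbf{37} (1993), 323--374.

\bibitem[ETW]{etw}
L.~Esser, B.~Totaro, C.~Wang, Varieties of general type with doubly exponential
asymptotics, Trans. Amer. Math. Soc. Ser. B \textbf{10} (2023), 288--309.

\bibitem[F]{fujino}
O.~Fujino, Effective basepoint-free theorem for semi-log canonical surfaces,
arXiv:1509.07268.

\bibitem[H]{han}
J.~Han, A linear bound for Fujita's freeness conjecture, arXiv:2609.01574.

\bibitem[HS]{hs}
T.~Hausel, B.~Sturmfels, Toric hyperk\"ahler varieties,
Doc. Math. \textbf{7} (2002), 495--534.

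\bibitem[K]{kollar}
J.~Koll\'ar, {\em Singularities of the minimal model program},
Cambridge University Press, 2013.

\bibitem[KM]{km}
J.~Koll\'ar, S.~Mori, {\em Birational geometry of algebraic varieties},
Cambridge University Press, 1998.

\bibitem[Li]{liu}
H.~Liu, The Angehrn--Siu type effective freeness for quasi-log canonical pairs,
arXiv:1601.01028.

\bibitem[LR1]{lr1}
W.~Liu, S.~Rollenske, Pluricanonical maps of stable log surfaces,
Adv. Math. \textbf{258} (2014), 69--126.

\bibitem[LR2]{lr2}
W.~Liu, S.~Rollenske, $5I(K_X+\Delta)$ is very ample on stable log surfaces,
arXiv:2611.13381.

\bibitem[Lu]{luna}
D.~Luna, Slices \'etales, M\'em. Soc. Math. France \textbf{33} (1973), 81--105.

\bibitem[O]{openai}
OpenAI, Fujita's freeness conjecture, preprint (2026),
\texttt{github.com/openai/math}.

\bibitem[S]{siu}
Y.-T.~Siu, Effective very ampleness, Invent. Math. \textbf{124} (1996), 563--571.

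\end{thebibliography}

\end{document}
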